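# Fault-Tolerant Computation without Fuel in Reversible Self-Assembly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doty, Kari, and Masson showed that irreversible tile assembly cannot reuse its tiles indefinitely. Reversible constructions can, but they assume that unintended reactions never happen. We remove this assumption. We work in the kinetic Tile Assembly Model, inside a fixed frame, where any tile may attach anywhere and every bond may break. Our main result is a threshold theorem. At any fixed, sufficiently low temperature, a fixed tile set with glue strengths 0, 1, and 2 reliably simulates a reversible Turing machine with space bound $s$ and time bound $t$ in volume $O(s\log^2 t)$. It consumes no fuel, and the entire run dissipates $O(\log t)\,k_BT$. The run takes time $t^{2+\varepsilon}\mathrm{poly}(s)$, where $\varepsilon$ tends to 0 with the temperature. Our second result is a limitation: any step-by-step simulation in volume $V$ takes time $\Omega(t^2/V^2)$, so the exponent 2 is optimal.

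## 1 Introduction

In tile self-assembly, square molecules stick together along glues on their sides, and a suitable choice of glues makes the growing crystal compute. Winfree [21] gave two models of this process. In the abstract model, a tile attaches only if it binds strongly enough, and then it stays. In the kinetic model (kTAM), all tiles attach at the same rate, and they fall off at rates that decrease exponentially with their binding strength. The kTAM makes errors at a constant rate, as real tiles do.

Doty, Kari, and Masson [12] asked whether a small supply of tiles can be reused throughout a long computation. They proved that with irreversible attachments it cannot, even with repulsive glues: $t$ steps leave $\Omega(t)$ tiles bound. The reversible construction of Reif, Sahu, and Yin [17] escapes this bound. Like Bennett's Brownian computers [4], it performs a random walk along the computation.

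However, these machines are correct only because unintended transitions are forbidden by definition. Bennett [6] points out that this amounts to assuming infinite energy barriers, and he asks for the thermodynamic cost of computing when hardware errors occur at a fixed rate. One might expect that correcting a constant rate of errors needs a constant supply of fuel, which would make reuse impossible after all.

This paper has two contributions. The main one shows that no such supply is needed. For each reversible Turing machine we give a finite tile set and a threshold on the bond energy. Above the threshold, the tiles simulate any run with space bound $s$ and time bound $t\ge s$, with probability $0.99$, in a cavity of height $O(\log t)$ and width $O(s\log t)$. The tile set, temperature, and concentrations do not depend on $s$ or $t$. Wrong tiles and holes appear everywhere in the cavity throughout the run, yet the total entropy production is $O(\log t)$.

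Bennett [5] simulates any deterministic machine reversibly in time $O(t^{1+\varepsilon})$ and space $O(s\log t)$. With the usual reduction to one tape [2], our theorem therefore covers all deterministic computations, in volume $O(s\log^3t)$. In particular, every language in PSPACE is decided with polynomially many error-prone tiles. Taking the machine to be universal gives a single tile set.

The second contribution concerns the tradeoff between speed and reuse, which [12] argues for on physical grounds. We prove such a tradeoff, and it shows that our running time has the optimal exponent when $s=t^{o(1)}$. Logarithmic height is also necessary. Both limitations follow quickly from known Markov chain methods.

Earlier work achieves reuse or fault tolerance separately. Schweller and Sherman [18] reduce the fuel of [12] to $O(1)$ tiles per step. The reversible systems of [13, 17, 20] can run without fuel. None of these results allows hardware errors. Proofreading tile sets [10, 22] suppress errors in the kTAM, but they consume tiles at every step, and their guarantees for larger targets require more tile types or stronger bonds.

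Crosson, Bacon, and Brown [11] obtain reliable computation in a Gibbs state at constant temperature. They lay out the whole circuit in space, so nothing is reused. Gács's automata [14] compute under constant noise but are not subject to detailed balance, and the physical realizations of such automata by Stahl, Lake, and Khemani [19] use two heat baths or a periodic drive. Passive memories, from the Ising model to [3], obey detailed balance, but their guarantees concern storage. To our knowledge, ours is the first threshold theorem for an undriven computer that reuses its space. It does assume one fault-free component, a static striped frame, which plays the role of the seed.

The analysis uses Peierls' contour argument [16], the canonical paths of Jerrum and Sinclair [15], and the exchange argument behind disagreement percolation [7]. The encoding of a machine by one-letter changes to a word is in the spirit of Wrochna [23].

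Section 2 defines the model. Section 3 states the limitations, Section 4 gives the construction, and Section 5 concludes. The appendix discusses the model and contains the remaining proofs.

## 2 Kinetic Tile Assembly Model

A *tile type* is a unit square with a glue on each side. As in [12], a symmetric function $str$ gives an integer strength to each pair of glues, equal or not. A *cavity* is a rectangle of $V$ lattice sites, of height $H$, surrounded by a *frame* of immobile tiles. An *assembly* $x$ places a tile on each site of the cavity or leaves it vacant.

There are two parameters. The bond energy $G=G_{se}\ge1$ is measured in units of $k_BT$, so it is an inverse temperature. The ratio $\tau=G_{mc}/G_{se}$ fixes the tile concentrations. In suitable units of time, the events are as follows.

- Each tile type attaches at each vacant site at rate 1.
- A tile bound to its neighbors with total strength $b$ detaches at rate $e^{G(\tau-b)}$.

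Let $\Phi(x)$ be the total strength of the bonds of $x$, including those to the frame, and let $|x|$ be its number of tiles. The *energy* of $x$ is $E(x)=\tau|x|-\Phi(x)$, up to an additive constant. Its *weight* is $e^{-GE(x)}$. The rates satisfy detailed balance for these weights.

For a set $\Omega$ of assemblies, $Z(\Omega)$ is its total weight, and $\pi_\Omega$ is the distribution on $\Omega$ proportional to weight. The process *confined* to $\Omega$ ignores events that would leave $\Omega$. It is reversible with respect to $\pi_\Omega$.

The *entropy production* over a time interval is the decrease in the free energy
$$\mathcal F(\nu)=\sum_x\nu(x)\bigl(GE(x)+\log\nu(x)\bigr)$$
of the law $\nu$ of the process.

## 3 Limitation of Speed with Reversible Reactions

Let $\Omega$ be a set of assemblies, and let $\varphi:\Omega\to\mathbb N$ be a step counter that changes by at most 1 in any event within $\Omega$. The process *simulates $t$ steps in time $T$* if, with probability at least $1/2$, it starts with $\varphi=0$ and reaches $\varphi=t$ by time $T$ without first leaving $\Omega$.

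**Theorem 3.1.** *Fix a tile set, $G$, and $\tau$. If a cavity of volume $V$ simulates $t$ steps in time $T$, from any initial distribution, then $T=\Omega(t^2/V^2)$.*

**Theorem 3.2.** *Fix a tile set and $\tau$. There is a constant $C$ such that, from any initial assembly, the total variation distance to equilibrium at time $T$ is at most $\exp(CGV-Te^{-CGH}/V)$.*

The proofs are in Section A.2, and they allow negative glues. The thermodynamic meaning of Theorem 3.1 is that a cavity holds only $O(V)$ free energy with which to bias its random walk. Theorem 3.2 is the standard cutwidth bound [8], adapted to the kTAM. At fixed $G$, it implies that remembering even one input bit for time $T$ needs height $\Omega(\log(T/V^2))$.

## 4 Turing Machine Simulation

A single-tape machine $M$ has transitions $(q,a)\mapsto(q',b,\text{left or right})$. It is *reversible* if each state is entered from only one direction, no two transitions share the pair $(q',b)$, and the start state is never entered.

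Below we encode a run of $M$ as a sequence of words $w^0,\dots,w^N$ of a common length $n$. The configurations of $M$ appear in this sequence in order, written in a fixed block code, and the letters are tile types. The cavity is cut into $n$ *cells* of equal width and full height. An assembly *displays* a word $w$ if, for every $j$, at least a third of the bottom-row sites of cell $j$ hold the tile $w_j$.

**Theorem 4.1.** *Let $M$ be reversible and let $0<\tau<4$. There are a finite tile set with strengths in $\{0,1,2\}$ and constants $C,G_0$ with the following property. For all $G\ge G_0$, $s,t\ge1$, and $0<\delta<1/2$, there are a cavity of height $H$ and width at most $CsH$, and a time $T$, where*
$$H\le C\Bigl(1+\frac{\log(st/\delta)}{G}\Bigr),\qquad T\le e^{CG}(s/\delta)^C\,t^{2+C/G},$$
*such that the following hold for every input on which $M$ halts within $t$ steps and $s$ tape squares.*

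1. *Start from the equilibrium distribution conditioned on displaying $w^0$. With probability at least $1-\delta$, at every moment of $[0,T]$ the assembly displays one word $w^i$, or two consecutive ones, and no other word, and at some moment it displays $w^N$.*
2. *The entropy production of this process over $[0,T]$ is at most $C\log(st/\delta)$.*
3. *The conclusion of part 1 also holds after a loading procedure that begins with no tiles attached. Loading takes time at most $T$. It consists of $O(V)$ changes to the frame, made at predetermined times and depending on the run only through $w^0$.*

The construction has three steps.

- (a) Recode the tape so that its local statistics do not depend on its contents.
- (b) Express each transition as a few one-letter changes, called slides.
- (c) Represent each letter by a large domain of identical tiles. A slide then moves a domain wall across a cell at no cost in energy, while a logical error costs $\Omega(H)$.

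### 4.1 Balancing the Tape

Identify the tape alphabet with $\mathbb Z_k$, $k\ge2$, and store the symbol $a$ as the block
$$a\,0\,0\,(a+1)\,0\,0\cdots(a+k-1)\,0\,0 .$$
Add an unused block at each end of the tape.

To perform a transition from $(q,a)$ to $(q',b)$, the head reads $a$ at the start of a block. It walks through the block, adding $b-a$ to the other $k-1$ data symbols, and returns. These moves use states indexed by the transition and a step count. It then replaces $a$ by $b$ and moves $3k$ squares, using states indexed by $q'$ and a step count.

The new machine is reversible. The first of the states indexed by $q'$ is entered by transitions that write distinct symbols $b$. Every other state is entered from at most one state, through an injective map on symbols.

The new machine uses $n=O(s)$ squares and $O(t)$ steps, and at most one block is partly rewritten at any time. All complete blocks have the same multiset of triples (position mod 3, symbol, next symbol). From now on $M$ denotes this machine.

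### 4.2 Words and Slides

For each state $q$ and tape symbol $c$, introduce two *ports*. The port $(q,c)^+$ faces the direction in which the head moves next. The port $(q,c)^-$ faces the side from which the head comes when it enters $q$. An undefined direction is chosen arbitrarily.

If the two ports face opposite ways, *link* them. Otherwise link both to a new *turn* symbol that faces the other way. Ports and turns are *head symbols*.

A *rule* has the form $Ra\leftrightarrow bL$, where $R$ is a right-facing port, $L$ is a left-facing port, and $a,b$ are tape symbols. The rules are:

- $(q,c)^+\,a\leftrightarrow b\,(q',a)^-$, for each transition $(q,c)\mapsto(q',b,\text{right})$ and each $a$;
- $(q',b)^-\,a\leftrightarrow b\,(q,c)^+$, for each transition $(q,c)\mapsto(q',a,\text{left})$ and each $b$.

By determinism and reversibility, each of the pairs $(R,a)$, $(R,L)$, and $(b,L)$ determines its rule. For each rule $\rho$, add a symbol $X_\rho$ linked to $a$ and $L$, and a symbol $Y_\rho$ linked to $R$ and $b$.

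The following ordered pairs of symbols, and no others, *fit*:

- two tape symbols;
- a tape symbol followed by a right-facing head symbol;
- a left-facing head symbol followed by a tape symbol;
- $RX_\rho$ and $Y_\rho L$, for each rule $\rho$ with ports $R,L$.

A *letter* is a symbol together with a *class* in $\mathbb Z_3$. Define an undirected graph on letters by joining $(u,k)$ to $(v,k)$ if $u,v$ are linked, and $(u,k)$ to $(v,k+1)$ if $uv$ fits.

A *word* is a sequence of letters with consecutive classes. A *gap* is a pair of consecutive letters that are not joined, and we mark it by a bar. A *filler* of a gap is a letter that is joined to both letters of the gap and has the class of one of them. A *slide* replaces that one by the filler.

Write a configuration of $M$ as its tape, with a port in place of the scanned symbol. Let $w^0$ be the initial configuration written with its $-$ port. The last word, $w^N$, will be the final configuration written with its $+$ port.

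**Lemma 4.2.** *There are distinct words $w^0,\dots,w^N$, with $N=O(t)$, that pass through the configurations of $M$ in order. Each has exactly one gap. The slides of $w^i$ lead exactly to those of $w^{i-1},w^{i+1}$ that exist, and each slide moves the gap to the other side of the replaced letter.*

*Proof.* Let $c,c'$ be tape symbols. Linked head symbols are exchanged by the slide $c\,R\mid c'\ \leftrightarrow\ c\mid L\,c'$. A rule $\rho$ is carried out by four slides:
$$c\,R\mid a\,c'\ \leftrightarrow\ c\,R\,X_\rho\mid c'\ \leftrightarrow\ c\,R\mid L\,c'\ \leftrightarrow\ c\mid Y_\rho\,L\,c'\ \leftrightarrow\ c\,b\mid L\,c'.$$
The sequence alternately passes from the $-$ port to the $+$ port and applies a rule. By the definitions, the complete list of fillers is as follows.

| Gap | Fillers |
|---|---|
| $R\mid a$, with $R$ a head symbol | the head symbols linked to $R$; $X_\rho$ if $(R,a)$ belongs to a rule $\rho$ |
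| $b\mid L$, with $L$ a head symbol | the head symbols linked to $L$; $Y_\rho$ if $(b,L)$ belongs to a rule $\rho$ |
| $X_\rho\mid c'$ | the symbols $a$ and $L$ of $\rho$ |
| $R\mid L$, from a rule $\rho$ | $X_\rho$ and $Y_\rho$ |
| $c\mid Y_\rho$ | the symbols $R$ and $b$ of $\rho$ |

A port is linked to one head symbol. A turn is linked to two and belongs to no rule. Thus $w^0$ and $w^N$ have one slide each, and every other word in the sequence has two. Such a walk, which never backtracks, cannot repeat a word. ∎

### 4.3 The Tiles and the Frame

Let $Q$ be the vector space over $\mathbb Z_2$ with the letters as a basis. For $p,p'\in Q$, put
$$d(p,p')=\begin{cases}0&\text{if }p=p',\\1&\text{if }p+p'\text{ is the sum of two joined letters},\\2&\text{otherwise.}\end{cases}$$
This is a translation-invariant metric. There is one tile type for each $p\in Q$, with glue $p$ on all four sides, and
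$$str(p,p')=2-d(p,p').$$
The types that are not letters serve to make the interactions symmetric.

Each cell has height $H$ and width $\ell=60H$. The letters of class $j\bmod 3$ are *allowed* in cell $j$. The floor of a cell binds its allowed letters with strength 2 and all other tiles with strength 1. The rest of the frame binds every tile with strength 2. The frame is therefore periodic and independent of the input.

Let $g_w$ be the assembly that fills each cell $j$ with $w_j$. To perform a slide, convert the columns of the affected cell one at a time, starting from the gap. The gap is a domain wall of energy $2H$. It splits into two walls of energy $H$, one of which crosses the cell and merges with the wall on the far side. We obtain assemblies $g_0,g_1,\dots,g_{N\ell}$ of equal energy, with $g_{i\ell}=g_{w^i}$, in which consecutive assemblies differ in one column.

Equal energy is not enough for the proof. At fixed $G$, a typical assembly has a positive density of defects, whose total energy far exceeds the barrier $H$. All estimates must therefore be local. The defects also give different letters different free energies. Summed along the tape, these differences could trap the machine for a time exponential in $s$. The balanced tape of step (a) makes them cancel. Section A.3 gives the proof.

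## 5 Conclusion

Reliable computation at a fixed temperature needs neither fresh tiles nor a steady flow of energy. Reversible tiles can be reused for exponentially many steps despite their errors. The price is a quadratic slowdown, which no step-by-step simulation in small volume avoids.

Several questions remain. Can the striped frame be replaced by uniform walls? Can the glues be made to bind only when equal? Can a limited amount of fuel be traded for speed without losing reliability? Finally, our tile set is enormous, and we have not optimized the polynomial in $s$. A version small enough for experiments would need a more economical design.

## References

1. D. Aharonov, M. Ben-Or, R. Impagliazzo, N. Nisan. Limitations of noisy reversible computation. arXiv:quant-ph/9611028, 1996.
2. H. B. Axelsen. Time complexity of tape reduction for reversible Turing machines. *Reversible Computation*, 2011.
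3. S. Balasubramanian, M. Davydova, T.-C. Lin, R. Thorngren. A thermally and perturbatively stable classical spin model in two dimensions. arXiv:2610.22548, 2026.
4. C. H. Bennett. The thermodynamics of computation: a review. *Int. J. Theor. Phys.* 21, 1982.
5. C. H. Bennett. Time/space trade-offs for reversible computation. *SIAM J. Comput.* 18, 1989.
6. C. H. Bennett. Notes on Landauer's principle, reversible computation, and Maxwell's Demon. arXiv:physics/0210005, 2002.
7. J. van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. *Comm. Math. Phys.* 152, 1993.
8. N. Berger, C. Kenyon, E. Mossel, Y. Peres. Glauber dynamics on trees and hyperbolic graphs. *Probab. Theory Related Fields* 131, 2005.
9. T. K. Carne. A transmutation formula for Markov chains. *Bull. Sci. Math.* 109, 1985.
10. H.-L. Chen, A. Goel. Error free self-assembly using error prone tiles. *DNA 10*, 2004.
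11. E. Crosson, D. Bacon, K. R. Brown. Making classical ground state spin computing fault-tolerant. arXiv:1006.4388, 2010.
12. D. Doty, L. Kari, B. Masson. Negative interactions in irreversible self-assembly. arXiv:1002.2746, 2010.
13. D. Doty, N. Kornerup, A. Luchsinger, L. Orshansky, D. Soloveichik, D. Woods. Harvesting Brownian motion: zero energy computational sampling. arXiv:2309.06957, 2023.
14. P. Gács. Reliable cellular automata with self-organization. *J. Stat. Phys.* 103, 2001.
15. M. Jerrum, A. Sinclair. Approximating the permanent. *SIAM J. Comput.* 18, 1989.
16. R. Peierls. On Ising's model of ferromagnetism. *Proc. Cambridge Philos. Soc.* 32, 1936.
17. J. H. Reif, S. Sahu, P. Yin. Complexity of graph self-assembly in accretive systems and self-destructible systems. *DNA 11*, 2005.
18. R. Schweller, M. Sherman. Fuel efficient computation in passive self-assembly. *SODA*, 2013.
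19. C. Stahl, E. Lake, V. Khemani. Brownian ratchets and pumps universally simulate many-body active dynamics. arXiv:2607.01231, 2026.
20. C. Thachuk, A. Condon. Space and energy efficient computation with DNA strand displacement systems. *DNA 18*, 2012.
21. E. Winfree. *Algorithmic Self-Assembly of DNA*. PhD thesis, Caltech, 1998.
22. E. Winfree, R. Bekbolatov. Proofreading tile sets: error correction for algorithmic self-assembly. *DNA 9*, 2003.
23. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. System Sci.* 93, 2018.

## A Appendix

### A.1 Issues with Choice of Model

**Events.** As usual in the kTAM, tiles move one at a time, concentrations are constant, and aggregation elsewhere in the solution is ignored. We also allow attachment at sites with no occupied neighbor, so that every event has a reverse.

**Precision.** The proof of Theorem 4.1 tolerates arbitrary changes of at most $1/H$ in the bond energies $G\cdot str(p,p')$ and in the logarithms of the concentrations. The symmetry of $Q$ is used only in the repair maps of Lemmas A.3 and A.4. These alter $O(H(\ell+\xi))$ sites, so the changes contribute a factor $e^{O(\ell+\xi)}$, which those estimates already allow.

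**Reading the output.** The machine walks backward again after reaching $w^N$. To read the answer with a single observation, let $M$ run a reversible counter after writing it, long enough that the answer is present for all but a fraction $\delta e^{-O(H)}$ of the run. Lemmas A.5 and A.6(ii) then show that it is displayed at time $T$ with probability $1-O(\delta)$. The time bound keeps its form, since $e^{O(H)}=O((st/\delta)^{O(1/G)})$.

### A.2 Proofs of Theorems 3.1 and 3.2

*Proof of Theorem 3.1.* Confine the process to $\Omega$. Realize it as a reversible discrete chain $K$ that steps at the ticks of a Poisson clock of rate $O(V)$. The Carne–Varopoulos bound [9] states that if $x,y$ are at distance at least $t$ in the transition graph, then
$$K^k(x,y)\le2\sqrt{\pi_\Omega(y)/\pi_\Omega(x)}\;e^{-t^2/2k}.$$
The number of assemblies, all ratios of weights, and $t$ itself are at most $e^{O(V)}$.

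Put $k_0=\lfloor ct^2/V\rfloor$. The probability of moving from $\varphi=0$ to $\varphi=t$ within $k_0$ ticks is at most $e^{O(V)-V/2c}$, which is at most $1/4$ for a small constant $c$. Hence, with probability at least $1/4$, there are more than $k_0$ ticks by time $T$. Markov's inequality gives $VT=\Omega(k_0+1)=\Omega(t^2/V)$. ∎

Now consider the process confined to a set $\Omega$, with generator $\mathcal L$ and $\pi=\pi_\Omega$. For $U\subseteq\Omega$, let
$$\mathcal D_U(f)=\sum\pi(z)\,(f(z)-f(z'))^2,$$
where the sum is over $z,z'\in U$ with $z'$ obtained from $z$ by an attachment. Then $\mathcal D(f):=\mathcal D_\Omega(f)=\langle f,-\mathcal Lf\rangle_\pi$.

Fix an order on the sites. Given $x,x'$, let $z_k$ agree with $x'$ on the first $k$ sites and with $x$ elsewhere. Let $z_k^*$ be the opposite hybrid.

**Lemma A.1.** *Suppose that for all $x\in S$, $x'\in S'$, and $k$, both hybrids lie in $U$, even after the removal of any one tile, and $E(z_k)+E(z_k^*)\le E(x)+E(x')+\Delta$. Then*
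$$\sum_{x\in S,\,x'\in S'}\pi(x)\pi(x')(f(x)-f(x'))^2\le Ve^{G\Delta+O(G)}\,\pi(U)\,\mathcal D_U(f).$$

*Proof.* Pass from $z_{k-1}$ to $z_k$ by at most one detachment and one attachment. This joins $x$ to $x'$ by at most $2V$ events. Apply Cauchy–Schwarz along this path.

An event on the path determines $k$, and it determines $z_k$ up to $O(1)$ choices. Its coefficient in $\mathcal D_U$ is at least $e^{-O(G)}\pi(z_k)$. Given $k$ and $z_k$, the pair $(x,x')$ is determined by $z_k^*\in U$, and $\pi(x)\pi(x')\le e^{G\Delta}\pi(z_k)\pi(z_k^*)$. Summing over $z_k^*$ gives the claim. ∎

*Proof of Theorem 3.2.* Order the sites column by column, and let $S=S'=U$ be the set of all assemblies. Lemma A.1 applies with $\Delta=O(H)$, so the spectral gap is at least $e^{-O(GH)}/V$. Every assembly has equilibrium probability at least $e^{-O(GV)}$, so contraction in $L^2(\pi)$ gives the bound. ∎

### A.3 Proof of Theorem 4.1

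Implied constants depend only on $M$ and $\tau$. We take $G\ge G_0$ and
$$H=\lceil C_1(1+\log(st/\delta)/G)\rceil ,$$
where $G_0$ and $C_1$ are sufficiently large. The implied constants in the lemmas do not depend on these two choices.

For loading, we let a cell be *locked* to one letter of its class, which is then its only allowed letter. Other cells are *open*.

Let $w$ be a word of any length with at most one gap, in a cavity with matching classes and locks. Let $\Omega_w$ be the set of assemblies with at least $\ell/3$ copies of $w_j$ in the bottom row of each open cell $j$. Write $Z(w)=Z(\Omega_w)$ and $\mu_w=\pi_{\Omega_w}$.

#### Contours

Call the sides of the sites *segments*. The *cost* of a segment is

- $d(p,p')$ between tiles $p$ and $p'$;
- $0$ between a tile and the frame;
- $2-k\tau/4$ if it borders $k\in\{1,2\}$ vacant sites.

Let $E^\circ(x)$ be the total cost. With a suitable additive constant, $E(x)$ is $E^\circ(x)$ plus a penalty of 1 for each bottom-row tile that is not allowed.

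A segment of positive cost is *broken*. It costs at least 1, unless it lies between two vacancies, where it costs $2-\tau/2>0$. A *contour* is a connected component of broken segments.

We will use the following count. At most $16^{k+h}$ sets of at most $k$ segments have every component meeting a given set of $h$ lattice points. Indeed, a search from those points reaches at most $k+h$ points and inspects four segments at each.

Add assemblies site by site in $Q$, leaving a site vacant if it is vacant in either summand. Checking each segment gives
$$E^\circ(y+z)\le E^\circ(y)+E^\circ(z).\tag{1}$$

Given $x$ and a set $P$ of lattice points, *select* the contours that touch the floor or $P$. Fill the vacancies of $x$ arbitrarily, and consider the differences in $Q$ across segments. They sum to zero around each interior lattice point. This remains true if we replace them by zero outside the selected contours. As the cavity is simply connected, the resulting differences are those of a function on the sites, which we choose to agree with the filled $x$ on the bottom row.

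Let $y$ be this function, with the vacancies of the selected contours restored. Let $z$ be the difference of the two filled functions, with the other vacancies restored. Then $y$ has exactly the selected contours, $z$ has the others, and $z=0$ on the bottom row. Hence
$$x=y+z,\qquad E(x)=E(y)+E^\circ(z).\tag{2}$$

#### Local estimates

Let $x\in\Omega_w$. A column of $y$ is *pure* if it is filled with one allowed letter. It is a *post* if it also agrees with $g_w$.

Let $J$ consist of one cell or two consecutive cells. The *window* consists of the columns strictly between the nearest post to the left of $J$ and the nearest post to its right. If one of these posts is missing, the window extends to the frame. The energy of the window includes its floor penalties and all sides of its sites. The *excess* $\xi=\xi(x,J,P)$ is the energy of the window in $y$ minus its energy in $g_w$.

**Lemma A.2.**

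1. *We have $\xi\ge0$. The window has width at most $4\ell+4\xi$, and its energy in $y$ is at most $6H+2\xi$.*
2. *If $\xi<H$, the window has at most $\xi$ impure columns. Its pure columns all agree with $g_w$, or all agree with one stage of a slide of $w$ by an allowed filler.*

*Proof.* Suppose the window contains $I$ impure columns and $m$ whole cells without a post. Each such cell has at least $\ell/3$ impure columns, so $I\ge20Hm$.

The horizontal segments and floor penalty of an impure column contribute at least 1. Between pure columns with letters $p,p'$, the vertical segments of each row contribute at least $d(p,p')$. For a row without vacancies this is the triangle inequality. Otherwise the row has two segments that each cost at least 1.

Choose a post in each cell of the window that has one, and include the bounding posts. These account for the cost in $g_w$ of every boundary between two cells with posts. There are at most $2m$ other cell boundaries, each costing at most $2H$ in $g_w$. Thus
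$$\xi\ge I-4Hm\ge16Hm.\tag{3}$$
The window has width at most $(m+4)\ell$ and includes at most $m+3$ cell boundaries. This proves part 1.

If $\xi<H$, then $m=0$ and $I\le\xi$. Consider the pure columns from the chosen post of cell $j$ to that of cell $j+1$. The distances between their successive letters must sum to exactly $d(w_j,w_{j+1})$, since any surplus would add $H$ to $\xi$.

So the letters change once, from $w_j$ to $w_{j+1}$, or else this pair is the gap and they pass through one common neighbor. That neighbor is allowed in one of the two cells, so it is a filler. Between a post and a side of the frame, the letters cannot change at all. Since adjacent cells allow disjoint sets of letters, part 2 follows. ∎

**Lemma A.3.** *For $r\ge0$, the assemblies of $\Omega_w$ with $\xi\ge r$ have total weight at most*
$$e^{O(\ell+|P|)-Gr/2}\,Z^*,$$
*where $Z^*\le Z(w)$ is the weight of the assemblies of $\Omega_w$ whose bottom row agrees with $g_w$ in $J$.*

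*Proof.* Obtain $y'$ by replacing $y$ with $g_w$ in the window, and *repair* $x$ to $x'=y'+z$. By (1) and (2), $E(x')\le E(x)-\xi$. The bottom row of $x'$ agrees with $g_w$ in the window and with $x$ elsewhere, so $x'$ is counted in $Z^*$.

We can recover $x$ from $x'$, the window, and the restriction of $y$ to the window. No contour of $y$ crosses a post, so each contour in the window touches the floor or $P$ there. By Lemma A.2, these contours have $O(\ell+\xi)$ segments in total, and the window has width $O(\ell+\xi)$. The restriction of $y$ is determined by the contours, a bounded label on each of their segments, and one value in $Q$.

The count above thus leaves $e^{O(\ell+|P|+k)}$ possibilities for these data when $k\le\xi<k+1$. Sum $e^{O(\ell+|P|+k)-Gk}Z^*$ over $k=r,r+1,\dots$. ∎

#### Typical assemblies

We now treat two cases together. In the first, all cells are open and the words are $w^0,\dots,w^N$. In the second, some cells are locked to their letters in $w^0$, including the cell changed by the first slide. Then $w^0$ has no allowed filler, and we set $N=0$.

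Write $\Omega_i,Z_i,\mu_i$ for the objects belonging to $w^i$. Put $\Omega=\bigcup_i\Omega_i$ and $\pi=\pi_\Omega$.

A *diagonal* is the set of sites $(u,v)$ with a given value of $u+v$. For an integer $1\le r\le H$, let $S_\theta(r)$ be the set of assemblies that differ from $g_\theta$ in at most $4r$ sites on each diagonal and on the bottom row of each cell.

**Lemma A.4.** *With $\eta(r)=Ve^{O(\ell+G)-Gr/2}$,*
$$\mu_i\Bigl(\bigcup_{|\theta-i\ell|\le\ell}S_\theta(r)\Bigr)\ge1-\eta(r).$$
*If $\eta(r)\le1/2$, then $Z(S_\theta(r))\ge e^{-O(\ell)}Z_i$ for every $\theta$ in this range.*

*Proof.* Consider the following $O(V)$ choices of $(J,P)$.

- $J$ is one cell, or the two cells at the gap, and $P$ is empty.
- $J$ consists of the at most two cells met by a diagonal $D$. The set $P$ contains the corners of all sites of $D$ and of the column through its lowest site.

Each has $|P|=O(H)$. By Lemma A.3, all their excesses are below $r$, except with probability $\eta(r)$. Suppose that they are.

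By Lemma A.2 and the first choices, the bottom row of $x$ differs in fewer than $r$ sites per cell from some $g_{\theta'}$ with $|\theta'-i\ell|\le\ell$. We choose $\theta'$ to match the pure columns of the window at the gap.

In the second choices, $P$ is connected to the floor and meets no contour of $z$. So $z=0$ and $x=y$ on $D$. Hence fewer than $r$ sites of $D$ differ from the bottom site of their column. It follows that $x$ differs from $g_{\theta'}$ in fewer than $3r$ sites of $D$. This proves the first claim.

For the second claim, repair such an $x$ in the window at the gap, using $g_\theta$ in place of $g_{w^i}$. These two assemblies have equal energy and agree outside the window, so the repair does not raise the energy of $x$. The map is at most $e^{O(\ell)}$-to-one, as in Lemma A.3.

The result differs from $g_\theta$ only where $x$ differs from $g_{\theta'}$, or in the fewer than $r$ impure columns of the window. It therefore lies in $S_\theta(r)$. ∎

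Our choice of $H$ gives $\eta(H)\le1/2$. Since $S_{(i\pm1)\ell}(H)\subseteq\Omega_{i\pm1}$, consecutive $Z_i$ differ by a factor of at most $e^{O(\ell)}$. The next lemma shows that these factors do not accumulate.

**Lemma A.5.** *For all $i,i'$, we have $Z_i\le e^{O(\ell)}Z_{i'}$.*

*Proof.* We may assume that all cells are open. Let $uav$ be a word with at most one gap, in which the letter $a$ is not part of the gap. We claim that
$$Z(uav)\,Z(a)=\bigl(1\pm e^{-\Omega(GH)}\bigr)\,Z(ua)\,Z(av).\tag{4}$$

Sample $x\sim\mu_{uav}$ and $x'\sim\mu_a$ independently, and superimpose the two cells of $a$. Call a site *common* if both assemblies hold $a$ there. By Lemmas A.2 and A.3, at least $\ell/2$ bottom sites are common, except with probability $e^{-\Omega(GH)}$. We show that, with the same kind of exception, a path of common sites also joins the bottom row to the top row.

Let $W$ be the set of sites reachable from the bottom row through common sites, and suppose that it misses the top row. Let $W'$ be the component of its complement in the cell that contains the top row. Let $F$ be the set of segments between $W$ and $W'$.

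Every column with a common bottom site contains a segment of $F$, so $|F|\ge30H$. Every segment of $F$ costs at least 1 in $x$ or in $x'$. Also, every component of $F$ touches the boundary of the cell. Otherwise it would contain a cycle, because interior points have even degree in $F$. That cycle would separate part of $W$ from the bottom row or part of $W'$ from the top row. Hence there are $e^{O(k)}$ possible sets $F$ of size $k$.

Now fix a set $F'$ of at least $15H$ segments inside the cell, and let $P$ be the set of their endpoints. If all of them cost at least 1 in a given assembly, then Lemma A.2 gives
$$\xi\ge(|F'|-6H)/2\ge0.3\,|F'|.$$
By Lemma A.3, this has probability at most $e^{O(|F'|)-G|F'|/7}$. One of our two assemblies accounts for at least half of $F$. So the probability that such an $F$ exists is at most
$$\sum_{k\ge30H}e^{O(k)-Gk/14}=e^{-\Omega(GH)}.$$

When there is a common path, choose one by a fixed rule from the set of common sites. Exchange everything to its right between the two cavities. This preserves the product of the weights. It also preserves the set of common sites, so it is injective. The resulting pair lies in $\Omega_{ua}\times\Omega_{av}$, because at least $\ell/2$ bottom sites are common. This gives one inequality in (4). The same argument, starting from $\mu_{ua}$ and $\mu_{av}$, gives the other.

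Apply (4) at every interior letter of $w^i$ outside the gap. The total error is at most a factor of 2, by the choice of $H$. Up to this factor, $Z_i$ is determined by the *profile* of $w^i$: the four letters around its gap, together with the multiset of its consecutive pairs of letters. Here we use that the first and last letters never change.

By Section 4.1, this multiset differs from a fixed one in $O(1)$ entries. So only $O(1)$ profiles occur. To go from $i$ to $i'>i$, jump to the last index up to $i'$ with the current profile, advance by one, and repeat. There are $O(1)$ rounds, and each changes $Z$ by a factor of at most $e^{O(\ell)}$ in either direction. ∎

#### Dynamics

For $0\le i<N$, let $U_i$ be the set of assemblies whose bottom row differs in at most $\ell/6$ sites per cell from some $g_\theta$ with $i\ell\le\theta\le(i+1)\ell$. If $N=0$, define $U_0$ using $\theta=0$.

An assembly in $U_i$ displays $w^i$ or $w^{i+1}$, and no word besides these. Hence $U_i\subseteq\Omega$, and no assembly lies in more than two of the $U_i$.

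Call an assembly *good* if it lies in some $S_\theta(H)$. A good assembly and all assemblies one event away from it lie in a common $U_i$. So the true and confined processes agree until the first visit to an assembly that is not good. On good assemblies, the least displayed index is a step counter in the sense of Section 3.

Good assemblies carry at least half of each $Z_i$, and each displays at most two words. Therefore
$$\sum_i\pi(\Omega_i)\le4.\tag{5}$$

**Lemma A.6.** *Let $1\le r\le H$ and $\eta(r)\le1/2$. Start the process confined to $\Omega$ from a distribution $\nu\le A\mu_0$, and put*
$$\varepsilon_T=\eta(r)+(N+1)\,e^{O(\ell+Gr)}\sqrt{V/T}.$$

*(i) It fails to visit $\Omega_N$ by time $T$ with probability at most $2A\varepsilon_T$.*

*(ii) Its law at time $T$ is within total variation distance $5A\varepsilon_T$ of $\pi$.*

*(iii) It visits an assembly that is not good by time $T$ with probability at most $A(N+1)(1+T)\,Ve^{O(\ell+G)}\eta(H)$.*

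*Proof.* Write $S_\theta=S_\theta(r)$, and order the sites diagonal by diagonal. Take $x\in S_\theta$ and $x'\in S_{\theta'}$, where $\theta,\theta'\in[i\ell,(i+1)\ell]$ differ by at most 1. Their hybrids lie in $U_i$, even with one tile removed, because $8r+2\le\ell/6$.

A segment affects $E(z_k)+E(z_k^*)-E(x)-E(x')$ only if it separates one of the first $k$ sites from a later one, and $x,x'$ differ next to it. Such segments lie along three diagonals, and $x,x'$ differ in $O(r)$ sites on each. So Lemma A.1 applies with $\Delta=O(r)$.

By Lemmas A.4 and A.5,
$$\pi(U_i)\le e^{O(\ell)}\pi(S_\theta),\qquad\pi(S_{\theta'})\ge e^{-O(\ell)}/(N+1).$$
Thus, for independent $X\sim\pi_{S_\theta}$ and $X'\sim\pi_{S_{\theta'}}$,
$$\mathbb E\,(f(X)-f(X'))^2\le(N+1)\,Ve^{O(\ell+Gr)}\,\mathcal D_{U_i}(f).$$

Let $\bar f$ be the mean of $f$ under $\pi_{S_{N\ell}}$. Chain this inequality along $\theta,\theta+1,\dots,N\ell,N\ell$, using the triangle inequality in $L^2$ and Cauchy–Schwarz. There are at most $N\ell+1$ terms, each $U_i$ is used at most $\ell+1$ times, and $\sum_i\mathcal D_{U_i}\le2\mathcal D$. Hence
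$$\mathbb E\,|f(X)-\bar f|\le(N+1)\,e^{O(\ell+Gr)}\sqrt{V\mathcal D(f)}.$$

All but $\eta(r)$ of $\mu_i$ is covered by $2\ell+1$ sets $S_\theta$, each of weight at most $e^{O(\ell)}Z_i$. Therefore, whenever $0\le f\le1$ and $\mathcal D(f)\le1/T$,
$$\mathbb E_{\mu_i}|f-\bar f|\le\varepsilon_T\quad\text{for all }i.\tag{6}$$

For (i), let $\sigma$ be the hitting time of $\Omega_N$, and let $f(x)=1-\mathbb E_xe^{-\sigma/T}$. Then $f=0$ on $\Omega_N$, and $-\mathcal Lf=(1-f)/T$ elsewhere. So $\bar f=0$ and $\mathcal D(f)\le1/T$. By (6),
$$\Pr(\sigma>T)\le2\,\mathbb E_\nu f\le2A\varepsilon_T.$$

For (ii), let $f=e^{T\mathcal L}\mathbf 1_B$ for any set $B$. The spectral theorem gives $\mathcal D(f)\le1/T$. By (5) and (6),
$$|\mathbb E_\nu f-\mathbb E_\pi f|\le(A+4)\varepsilon_T\le 5A\varepsilon_T.$$

For (iii), the assemblies that are not good have $\pi$-probability at most $4\eta(H)$. The stationary process enters this set at the same rate as it leaves it, and that rate is at most $Ve^{O(G)}\eta(H)$. Finally, $\nu\le A(N+1)e^{O(\ell)}\pi$ by Lemma A.5. ∎

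#### Proof of part 1

Put $\kappa=\ell+G+\log(s/\delta)$, so that $V/\delta\le e^{O(\kappa)}$. We prove part 1 for every initial law $\nu\le A\mu_0$, where $A=e^{O(\ell+G)}$ is large enough to cover the densities that arise in loading below. Take
$$r=\lceil C_2\kappa/G\rceil,\qquad T=t^2e^{C_3\kappa}.$$
Choose $C_2$, and then $C_3$, so that $5A\varepsilon_{T'}\le\delta/(20V)$ for all $T'\ge T/(2V)$.

Now choose $G_0$ and $C_1$. We have
$$\kappa\le GH\,(60/G_0+1/C_1),\qquad\log t\le GH/C_1.$$
So when both constants are large, $r\le H$, and the bound of Lemma A.6(iii) is at most
$$t^3e^{O(\kappa)-GH/2}\le\delta/(20GV).\tag{7}$$

Except with this probability, the true process stays good and coincides with the confined one. Lemma A.6(i) then proves part 1, with failure probability at most $\delta/10$. Substituting $\ell=60H$ gives the stated bound on $T$.

#### Proof of part 2

Initially $\mathcal F(\mu_0)=-\log Z_0$. Let $\nu_T$ be the law at time $T$, and let $p$ be its mass outside $\Omega$. By (7), $p\le1/(GV)$.

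A distribution supported on a set $B$ has free energy at least $-\log Z(B)$. Splitting $\nu_T$ into its parts inside and outside $\Omega$ gives
$$\mathcal F(\nu_T)\ge-(1-p)\log Z(\Omega)-p\log Z_{\rm all}-\log2,$$
where $Z_{\rm all}\le e^{O(GV)}Z(\Omega)$ is the weight of all assemblies. By Lemma A.5, the entropy production is at most
$$\log\frac{Z(\Omega)}{Z_0}+O(1)\le\log(N+1)+O(\ell)=O(\log(st/\delta)).$$

#### Proof of part 3

Begin with every cell locked to its letter in $w^0$. The bottom row is empty, and the other sites are occupied by frame tiles of the ceiling. Then proceed as follows, waiting for time $T/(2V)$ before each change.

1. Raise the ceiling one site at a time, row by row and from left to right.
2. Unlock the cells one at a time, leaving for last the cell changed by the first slide.

There are at most $2V$ changes. We show that before each one, the law is close to the distribution $\mu_0$ of the current cavity. For the initial cavity of height 1, this follows from Theorem 3.2.

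*Raising the ceiling.* The intermediate cavities are simply connected, have height at most $H$, and may have one incomplete row. Keep $\ell=60H$. The only estimate that changes is (3). The incomplete row may end between two chosen posts, which loses at most 2 at a single cell boundary. So (3) holds with $\xi+2$ in place of $\xi$, and Lemma A.3 holds for $\xi+2$ with an extra factor $e^{2G}$. The definition of $\eta$ already allows this factor.

All cells are locked, so every pure column is a post and $\Omega$ contains all assemblies. Lemmas A.4 and A.6 therefore hold for these cavities with $N=0$.

Adding one vacant site changes energies by $O(1)$. So the old equilibrium has density at most $e^{O(G)}$ with respect to the new one, and Lemma A.6(ii) applies.

*Unlocking cell $j$.* Let $\mu,\mu'$ be the distributions $\mu_0$ before and after the change, with normalizing weights $Z,Z'$. Unlocking does not decrease any weight. It leaves unchanged the weights of assemblies whose bottom row is perfect in cell $j$. Lemma A.3 with $r=0$ and $J=\{j\}$ therefore gives $Z'\le e^{O(\ell)}Z$.

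All but $\eta(H)$ of $\mu$ displays $w^0$. Conditioned on this event, $\mu$ is at most $e^{O(\ell)}\mu'$. Until the last cell is unlocked we have $N=0$, and parts (ii) and (iii) of Lemma A.6 bring the law close to $\mu'$.

Each stage adds at most $\delta/(5V)$ to the total variation error. After the last change, the law is therefore within $2\delta/5$ of a distribution $\nu\le A\mu_0$. The proof of part 1 applies to $\nu$, and the total failure probability is less than $\delta$. ∎
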